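\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\introthm}[2]{\vskip .25cm\noindent{\bf Theorem #1.\ }{\it #2}\vskip .25cm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\def\rn{\mathbb R}\def\cn{\mathbb C}\def\zn{\mathbb Z}\def\pn{\mathbb P}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\n{\mathfrak n}\def\w{\mathfrak w}
\def\X{\mathcal X}\def\U{\mathcal U}\def\PP{\mathcal P}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title[Harmonic morphisms and negative curvature]
{Harmonic morphisms from homogeneous manifolds of negative curvature}
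\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local existence of complex-valued harmonic morphisms on Heintze
groups, a class containing all homogeneous manifolds of negative curvature. We
prove that a single local solution forces the existence of a global solution
with left-invariant fibres, unless the group carries a left-invariant
transversally Hermitian structure. Outside this exceptional case, existence is
decided by linear algebra. As an application we find, in every dimension at
least five, a homogeneous Einstein manifold on which every local harmonic
morphism to a surface is constant.
\end{abstract}

\maketitle

\section{Introduction}

The regular fibres of a harmonic morphism to a surface are minimal submanifolds
of codimension two. The equations for such a map are over-determined, and a
basic problem is to decide which homogeneous spaces carry non-constant
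solutions.

Much is known about existence. In \cite{GS1} Gudmundsson and Svensson construct
global solutions on nilpotent Lie groups, on Damek-Ricci spaces and on almost
all symmetric spaces of non-compact type. The remaining symmetric space was
dealt with by Burstall \cite{Bur}. Gudmundsson and Nordstr\"om \cite{GN} treat
many homogeneous Hadamard manifolds. Gudmundsson and Munn \cite{GM} have
recently shown that local solutions exist on all isotropy irreducible spaces
and on all homogeneous spaces of positive curvature.

Non-existence is well understood only in dimension three, see \cite{BW1},
\cite{GS1} and \cite{GS2}. There, a metric of non-constant curvature has at
most two conformal foliations by geodesics, so on a Lie group these must be
left-invariant. No such finiteness holds in higher dimensions, where solutions
may depend on arbitrary functions of several variables. The higher dimensional
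results of Nordstr\"om exclude left-invariant solutions \cite{Nor1} and, on a
$5$-dimensional homogeneous Einstein manifold, solutions with totally geodesic
fibres \cite{Nor2}.

Here we give a method for passing from an arbitrary local solution to a
left-invariant object. It works in all dimensions and makes no assumption on
the fibres. A {\it Heintze group} is a simply connected solvable Lie group
whose derived algebra $\n$ has codimension one, and whose Lie algebra contains
an element $A$ such that all eigenvalues of $\ad_A|_\n$ have positive real
part. Every connected homogeneous manifold of negative curvature is isometric
to such a group with a left-invariant metric \cite{Hei}. We allow every
left-invariant metric. By an {\it eigencharacter} we mean an eigenvector of
$\ad_A$ in the complex dual of $\n/[\n,\n]$. A {\it Hermitian pair} is an
isotropic plane of complex left-invariant $1$-forms whose common kernel is a
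subalgebra. Our main result is the following.

\introthm{\ref{theo:main}}{Let $G$ be a Heintze group of dimension at least
three with a left-invariant metric. If a connected open subset of $G$ admits a
non-constant harmonic morphism to a surface, then $G$ has an isotropic
eigencharacter or a Hermitian pair. If $G$ has no Hermitian pair, then the
following conditions are equivalent.
\begin{enumerate}
\item[i.] There is a non-constant local harmonic morphism to a surface.
\item[ii.] There is a submersive harmonic morphism $G\to\cn$ whose fibres form
a left-invariant foliation.
\item[iii.] There is an isotropic eigencharacter.
\end{enumerate}}

The maps in (ii) are essentially those of the second construction in
\cite{GS1}, as extended in \cite{GN}, so the theorem is a converse to that
construction. It falls short of a full classification in one respect. We do not
know whether local solutions can exist when there is a Hermitian pair but no
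isotropic eigencharacter. Such metrics do occur, and Lemma \ref{lemm:pair}
identifies them by an eigenvector computation. Under a non-resonance condition
they lie in a proper algebraic subset, and then a generic left-invariant metric
has no local solutions, see Theorem \ref{theo:generic}.

Isotropy irreducible spaces and Damek-Ricci spaces are Einstein. Our second
result shows that the existence theorems above do not extend to all homogeneous
Einstein manifolds.

\introthm{\ref{theo:Einstein}}{For every $m\ge 5$ there is an $m$-dimensional
homogeneous Einstein manifold on which every local harmonic morphism to a
surface is constant.}

The bound is sharp, because homogeneous Einstein manifolds of dimension two,
three and four are locally symmetric, see \cite{Jen}.

In the proof we complexify a level set and follow its null geodesics to the
ideal boundary. Blowing up the resulting boundary submanifold increases the
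symmetry. A solution with maximal symmetry turns out to be algebraic, and then
to be a coset of a subgroup. The Hermitian pair appears when the hypersurface
collapses in the limit. The use of complex null geometry in this subject goes
back to Baird and Wood, see \cite{BW3}, and the blow-up is in the spirit of
Pansu \cite{Pan}.

\section{Harmonic Morphisms}

A map between Riemannian manifolds is a {\it harmonic morphism} if it pulls
back local harmonic functions to harmonic functions. By the theorem of Fuglede
\cite{Fug} and Ishihara \cite{Ish}, a complex-valued function $\phi$ has this
property if and only if
$$\tau(\phi)=0\quad\text{and}\quad\kappa(\phi,\phi)=\ip{d\phi}{d\phi}=0.$$
Here $\tau$ is the Laplacian and the metric is extended complex bilinearly.
Locally, any surface can be replaced by $\cn$ as the codomain. Our general
reference is \cite{BW2}.

On a Lie group with a left-invariant metric the solutions are real analytic, so
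they extend holomorphically. {\it Except in the statements of the main
theorems, $G$ will denote the simply connected complexified group}, $\g$ its
Lie algebra and $m$ its dimension. We trivialize $TG$ and $T^*G$ by left
translation, and write $\gamma^\sharp\in\g$ for the metric dual of
$\gamma\in\g^*$.

The manifold $\X=G\times\pn(\g^*)$, with points $(z,[\gamma])$, has the contact
form $\gamma(z^{-1}dz)$. A {\it Legendre submanifold} is a connected complex
submanifold $\Lambda$ of dimension $m-1$, not necessarily closed, on which this
form vanishes. We recall three standard facts.
\begin{enumerate}
\item[a.] Near a point where its projection to $G$ has maximal rank, $\Lambda$
is open in the projectivized conormal bundle $\pn N^*Z$ of a submanifold $Z$.
\item[b.] The vector field generating the left translations by $\exp(tX)$ is
tangent to $\Lambda$ if and only if $\gamma(\Ad_{z^{-1}}X)=0$ on $\Lambda$. We
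then say that $\Lambda$ is {\it $X$-invariant}.
\item[c.] If $\ip\gamma\gamma=0$ on $\Lambda$, then $\Lambda$ is foliated by
the lifts of null geodesics.
\end{enumerate}

In the situation of (c), let $\nu$ be the holomorphic volume form of $G$,
choose locally $Y$ with $\gamma(Y)=1$, and define an $(m-2)$-form on $\Lambda$
by
$$\sigma=\nu(\gamma^\sharp,Y,\cdot,\dots,\cdot).$$
All arguments other than $Y$ lie in $\ker\gamma$, so $\sigma$ depends neither
on $Y$ nor on the scale of $\gamma$.

\begin{definition}
A Legendre submanifold is {\it admissible} if $\ip\gamma\gamma=0$ and
$d\sigma=0$ on it.
\end{definition}

In an affine chart $\gamma(Y)=1$, with $Y$ constant, $\sigma$ is the
restriction of a fixed left-invariant form. Admissibility is therefore
preserved by left translations, analytic continuation and locally uniform
limits.

\begin{lemma}\label{lemm:level}
Let $\phi$ be a local holomorphic submersion on $G$ with $\kappa(\phi,\phi)=0$,
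and let $Z$ be a connected level set. Then $\pn N^*Z$ is admissible if and only
if $\tau(\phi)=0$ along $Z$.
\end{lemma}

\begin{proof}
Write $\nu=d\phi\wedge\omega$. The gradient $V$ of $\phi$ is tangent to $Z$,
and there $\sigma=\pm\iota_V\omega$. Since $\omega$ has top degree on $Z$, we
get $d\sigma=\pm\mathcal L_V\omega|_Z$. On the other hand
$\tau(\phi)\nu=\mathcal L_V\nu=d\phi\wedge\mathcal L_V\omega$.
\end{proof}

Thus every non-constant local harmonic morphism gives an admissible
submanifold. We also need the following form of Malgrange's generic
involutivity theorem, combined with the Cartan-K\"ahler theorem.

\begin{theorem}\cite{Mal}\label{theo:Mal}
Let $M$ be a connected complex submanifold of $\cn^q$, not necessarily closed,
with Zariski closure $\overline M$. Then through every point of a non-empty
Zariski open subset of $\overline M$ there passes a germ of a submanifold
$M'\subset\overline M$, of the same dimension as $M$, which satisfies all the
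algebraic differential equations satisfied by $M$.
\end{theorem}

The differential system to which \cite{Mal} is applied here consists of the
Zariski closures of the jets of $M$, written locally as a graph.

\section{Heintze Groups}

Let $G$ be the complexification of a Heintze group with $m\ge3$. Put
$\n=[\g,\g]$ and $N=\exp\n$. Let $A$ be the real unit normal to $\n$ for which
the eigenvalues of $D=\ad_A|_\n$ have positive real part. We write $e^{sD}$
also for the induced automorphism of $N$. Let $t:G\to\cn$ be the homomorphism
with $dt(A)=1$, and identify $\n^*$ with the covectors vanishing on $A$. A
{\it character} of a Lie algebra is a covector vanishing on its derived
algebra.

A hyperplane subalgebra of a nilpotent Lie algebra contains the derived
algebra. It follows that every hyperplane subalgebra of $\g$ other than $\n$ is
the kernel of a form
$$\theta=p\,dt+\xi,$$
where $p\in\cn$ and $\xi$ is an eigencharacter.

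\begin{proposition}\label{prop:invariant}
Suppose that such a form $\theta$ is isotropic and that $\xi\circ D=\beta\xi$.
Then $e^{\beta t}\theta=d\phi$ for a function $\phi$ on $G$ with
$\kappa(\phi,\phi)=0$. If $\xi$ is isotropic, then $\tau(\phi)=0$. Otherwise
$\tau(\phi)$ vanishes nowhere.
\end{proposition}

\begin{proof}
We have $d\theta=-\beta\,dt\wedge\theta$, so $e^{\beta t}\theta$ is closed. A
left-invariant vector field $X$ has divergence $-\trace\ad_X$, and hence
$$\tau(\phi)=p\,e^{\beta t}(\beta-\trace D).$$
The last factor has negative real part since $\dim\n\ge2$. Finally
$p^2=-\ip\xi\xi$.
\end{proof}

By Lie's theorem, a proper subalgebra $\h$ of $\g$ has an eigenvector in
$\g/\h$. It is therefore contained in a subalgebra of dimension $\dim\h+1$.

\begin{lemma}\label{lemm:pair}
Assume that there is no isotropic eigencharacter. Then a Hermitian pair exists
if and only if, for some eigencharacter $\xi$ with $\ip\xi\xi=1$, the operator
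$\ad(A+i\xi^\sharp)$ has an isotropic eigenvector among the characters of
$\n_\xi=\n\cap\ker\xi$.
\end{lemma}

\begin{proof}
The kernel $\h$ of a Hermitian pair lies in a hyperplane subalgebra
$\ker\theta$. The form $\theta$ is isotropic, so we may take $\theta=dt+i\xi$
with $\xi$ as stated. By isotropy $X=\theta^\sharp=A+i\xi^\sharp$ belongs to
$\h$. Hence $\h=\cn X\oplus\ker\zeta$, where $\zeta$ is a character of $\n_\xi$
and an eigenvector of $\ad_X$. Conversely, every such $\zeta$ defines a
subalgebra. Extend $\zeta$ by zero on $A$ and $\xi^\sharp$. The annihilator of
$\h$ is then spanned by the orthogonal forms $\theta$ and $\zeta$, and it is
isotropic exactly when $\zeta$ is.
\end{proof}

\section{The Gauss Variety}

From here until Theorem \ref{theo:main} we assume that {\it there is no
isotropic eigencharacter}. For the same stretch we multiply $A$ by a generic
complex number close to $1$, and rescale $D$ and $t$ accordingly. The
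eigenvalues of $D$ still have positive real part. In addition, distinct
elements of the additive group which they generate now have distinct real
parts, and we order them by these. Let $\n_\alpha$ be the generalized
eigenspaces of $D$. The sums $\n_{\ge\beta}$ and $\n_{>\beta}$ are ideals of
$\g$, and $[\n,\n_{\ge\beta}]\subset\n_{>\beta}$. We write $\eta e^{-sD}$ for
$\eta\circ e^{-sD}$.

The {\it Gauss variety} of an admissible submanifold $\Lambda$ is the Zariski
closure $\Sigma\subset\g^*$ of the cone of covectors $\gamma$ occurring in
$\Lambda$. It is irreducible and lies in the null cone. The cone over $\Lambda$
is Lagrangian in $T^*G$, so the ideal of $\Sigma$ is closed under the Poisson
bracket. Hence $G\times\Sigma$ is invariant under the geodesic flow, and
$\Sigma$ is {\it coisotropic}. This means that at its regular points
$$\gamma([X,Y])=0\qquad(X,Y\in(T_\gamma\Sigma)^\perp),$$
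where $\perp$ denotes the annihilator.

\begin{lemma}\label{lemm:cut}
For every ideal $\mathfrak i$ of $\g$, the irreducible components of
$\Sigma\cap\mathfrak i^\perp$ are coisotropic.
\end{lemma}

\begin{proof}
By Lie's theorem and induction, it suffices to intersect an irreducible
coisotropic cone $S$ with a hyperplane $\gamma(X)=0$ not containing it, where
$X$ spans an ideal. Near a generic point of a component $S'$ of the
intersection, the normalization of $S$ has coordinates $(u,v)$ in which
$\gamma(X)=v^q$ and $u\mapsto\gamma(u,0)$ is a chart for $S'$. The tangent
spaces of the slices $v=\text{const}$ converge to those of $S'$ as $v\to0$. At
generic points their annihilators are $(T_\gamma S)^\perp+\cn X$. On these the
form $\gamma([\cdot,\cdot])$ has rank at most two and vanishes on the
hyperplane $(T_\gamma S)^\perp$. We have to check that it tends to zero.

Write $[Y,X]=\chi(Y)X$. The slice is cut out of $S$ by $\gamma(X)=v^q$, so an
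element $Y$ of its annihilator decomposes as $Y=Y'+cX$, with
$Y'\in(T_\gamma S)^\perp$ and $c=\partial_v\gamma(Y)/(qv^{q-1})$. For two such
elements of bounded length we obtain, using $\chi(X)=0$,
$$\gamma([Y_1,Y_2])=\big(c_2\chi(Y_1)-c_1\chi(Y_2)\big)v^q=O(v).\qedhere$$
\end{proof}

As $dt$ is not isotropic, $\Sigma\cap\n^\perp=0$. Let $\beta$ be the largest
eigenvalue of $D$ for which $\Sigma\cap\n_{\ge\beta}^\perp=0$. Then
$$\Sigma_1=\Sigma\cap\n_{>\beta}^\perp\neq0.$$
Let $E_\beta\subset\n_\beta^*$ be the space of characters of $\n$ in the
generalized eigenspace of $\beta$.

\begin{lemma}\label{lemm:characters}
The restrictions to $\n$ of the elements of $\Sigma_1$ form a closed cone in
$E_\beta$, invariant under $e^{sD}$.
\end{lemma}

\begin{proof}
We work modulo $\n_{>\beta}$, so that $\n_\beta$ is central in $\n$. Let $S$ be
a component of $\Sigma_1$. Its projections to $\n_\beta^*$ and $\n^*$ are
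finite. Hence $S|_\n$ is closed, and at a generic point the space
$C=(T_\gamma S)^\perp$ satisfies $C+\n_\beta=\g$. By Lemma \ref{lemm:cut} we
have $\gamma([C,C])=0$. Since $\n=(C\cap\n)+\n_\beta$, it follows that
$\gamma|_\n$ is a character. Since $C$ meets $A+\n_\beta$, it also follows that
$\gamma\circ D$ vanishes on $C\cap\n$, which is the conormal space of $S|_\n$.
So $S|_\n$ is invariant under $e^{sD}$.

Suppose that some $\eta\in S|_\n$ had a non-zero component of weight less than
$\beta$. The limit of $[\eta e^{-sD}]$ as $s\to+\infty$ would then be a line in
$S|_\n$ vanishing on $\n_{\ge\beta}$, contrary to the choice of $\beta$.
\end{proof}

Every complex plane contains an isotropic vector. By our assumption $E_\beta$
is therefore a single Jordan block, and its eigenvector $\xi$ is not isotropic.
We identify $E_\beta$ with the polynomials of degree less than $\dim E_\beta$,
in such a way that $\xi=1$ and the map $\eta\mapsto e^{\beta s}\eta e^{-sD}$ is
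the shift $q\mapsto q(\cdot+s)$. Then
\begin{equation}\label{eq:zeros}
[qe^{-sD}]\ \text{is close to}\ [\xi]\ \text{whenever $s$ is far from the
zeros of $q$,}
\end{equation}
uniformly in $q$. Let $h$ be the largest degree occurring in $\Sigma_1|_\n$,
and let $E\subset E_\beta$ be the space of polynomials of degree at most $h$.

\section{Null Geodesics and Their End Points}

We keep $\Sigma,\beta,\xi$ and $E$ fixed, and use Fubini-Study distances on
projective spaces. Let $B$ be a small closed ball about $[\xi]$ in $\pn(\n^*)$
containing no isotropic line. Over $B$ the null quadric has two sheets, and on
each of them $dt(\gamma^\sharp)\ne0$. Fix one sheet. A null geodesic whose
covector $\gamma$ stays on this sheet can be parametrized as
$z(s)=x(s)\exp(-sA)$ with $x(s)\in N$. Then $z^{-1}\dot z=u([\eta])-A$, where
$\eta=\gamma|_\n$ and $u$ is a holomorphic $\n$-valued function near $B$. The
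momentum $\gamma\circ\Ad_{z^{-1}}$ is conserved, so these geodesics are exactly
the solutions of
\begin{equation}\label{eq:geodesic}
x^{-1}\dot x=e^{-sD}u([\eta]),\qquad\eta=\mu\Ad_xe^{-sD},\qquad
\mu\in\n^*\ \text{constant}.
\end{equation}

A {\it ray} is a solution on a real half-line $[s_0,\infty)$ with $[\eta]\in B$
throughout. Along a ray $x(s)$ converges to an {\it end point} $x_\infty\in N$.
Put $\mu_\infty=\mu\Ad_{x_\infty}$ and call
$(x_\infty,[\mu_\infty])\in\pn T^*N$ the {\it end datum}. With
$y(s)=e^{sD}(x_\infty^{-1}x(s))$ we have
\begin{equation}\label{eq:y}
\eta(s)=\mu_\infty e^{-sD}\Ad_{y(s)}.
\end{equation}
As $N$ is nilpotent, $\log y(s)$ is a finite sum of iterated integrals over
$r\ge s$ of brackets of the vectors $e^{-(r-s)D}u([\eta(r)])$. In particular
$y(s)$ stays in a fixed compact set. For $\varepsilon>0$ we define
$$\PP(s_0)=\{[\mu]\in\pn(\n^*)\ |\ \dist([\mu e^{-sD}],[\xi])\le\varepsilon\
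\text{for all}\ s\ge s_0\}.$$

\begin{lemma}\label{lemm:rays}
If $\varepsilon$ is small enough, then every point of $N\times\PP(s_0)$ is the
end datum of a unique ray on $[s_0,\infty)$. The ray depends continuously on
the datum, and holomorphically along holomorphic maps into $N\times\PP(s_0)$.
\end{lemma}

\begin{proof}
Let $v:[s_0,\infty)\to\n$ be continuous and bounded by $\sup_B|u|$. Define
$y_v$ by the iterated integrals above, with $v$ in place of $u([\eta])$. Then
$y_v$ is bounded, and it is Lipschitz in $v$ for the supremum norm. The rays
with end covector $\mu$ and a given end point correspond to the fixed points of
$$v\mapsto u\big([\mu e^{-sD}\Ad_{y_v(s)}]\big).$$
Since $\xi$ is a character, it is fixed by $\Ad_y$ for all $y\in N$. The
argument of $u$ is therefore within $O(\varepsilon)$ of $[\xi]$, and its
derivative with respect to $y$ is $O(\varepsilon)$. So the map is a
contraction. By dominated convergence its iterates, starting from $v=0$, depend
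on $\mu$ as stated, and they converge uniformly.
\end{proof}

We fix a small $\varepsilon$ with this property.

\begin{lemma}\label{lemm:basin}
For a suitable choice of the sheet, there is a non-empty open set $\U$ of
regular points of $\pn(\Sigma)$ with the following property. For
$[\gamma]\in\U$, the geodesic starting at $(e,\gamma)$ is a ray on
$[0,\infty)$. Its end datum is holomorphic in $[\gamma]$, and
$[\mu_\infty]\in\PP(0)$. Furthermore $\mu_\infty\in E\oplus\n_{>\beta}^*$, and
its component in $E$ has degree $h$.
\end{lemma}

\begin{proof}
Let $\varepsilon'$ be much smaller than $\varepsilon$. Choose
$\gamma_1\in\Sigma_1$ whose polynomial $q_1$ has degree $h$. By Lemma
\ref{lemm:characters} we may shift the zeros of $q_1$ far to the left. Then
\eqref{eq:zeros} gives $\dist([qe^{-sD}],[\xi])<\varepsilon'$ for all $s\ge0$
and all $q\in E$ near $q_1$. We use the sheet containing $\gamma_1$.

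Take $\gamma\in\Sigma$ near $\gamma_1$, and let $\rho$ be the norm of its
restriction to $\n_{>\beta}$. Follow the solution of \eqref{eq:geodesic} with
$x(0)=e$ and $\mu=\gamma|_\n$ for as long as $[\eta]\in B$. Then $x(s)$ stays
in a fixed compact set. Hence $\mu\Ad_{x(s)}$ is $O(\rho)$ on $\n_{>\beta}$,
and it equals $\mu+O(\rho)$ on $\n_\beta$. It follows that
$$\big|\eta(s)|_{\n_{>\beta}}\big|\le C\rho e^{-\delta s}|\eta(s)|$$
for some $\delta>0$. The covector $\gamma(s)$ remains in $\Sigma$, so the
\L ojasiewicz inequality on the compact set $\pn(\Sigma)$ gives
$$\dist([\gamma(s)],\pn(\Sigma_1))\le C(\rho e^{-\delta s})^c$$
for some $c>0$. Up to a relative error of this size we therefore have
$\eta(s)=q_se^{-sD}$ with $q_s\in E$. On $\n_\beta$ the operator
$e^{s(D-\beta)}$ and its inverse grow polynomially, and so
$$\big|q_s-(\mu\Ad_{x(s)})|_{\n_\beta}\big|\le C\rho^ce^{-c\delta s/2}.$$

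Thus $q_s$ stays near $q_1$, and $[\eta(s)]$ stays within $2\varepsilon'$ of
$[\xi]$, provided that $\gamma$ is close enough to $\gamma_1$. The solution
never leaves $B$, so it is a ray. Letting $s\to\infty$ we see that
$\mu_\infty|_{\n_\beta}$ lies in $E$ and is near $q_1$. By \eqref{eq:y} we have
$[\mu_\infty]\in\PP(0)$, which excludes components of weight less than $\beta$.
The end datum is holomorphic because $x(s)$ converges uniformly.
\end{proof}

Left translation extends the end datum to a holomorphic map
$G\times\U\to\pn T^*N$. This map is equivariant for the action of $G$ on
$N=G/\exp(\cn A)$, and it is locally constant along geodesics. By the
uniqueness in Lemma \ref{lemm:rays},
\begin{equation}\label{eq:injective}
\text{a point of $G\times\U$ is determined by its end datum and the value
of $t$.}
\end{equation}

\section{The Blow-Up}

We now use the end points to produce admissible submanifolds with large
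symmetry.

\begin{proposition}\label{prop:blow-up}
Let $\Lambda\subset G\times\U$ be admissible, and let $d$ be the maximal rank
of the end point map on $\Lambda$. Then there exist a $D$-invariant subalgebra
$\w$ of $\n$ of dimension $d$ and an admissible submanifold which is invariant
under $\cn A+\w$.
\end{proposition}

\begin{proof}
Call a holomorphic family of rays admissible if, after $s$ is extended to a
complex neighbourhood of its range, the contact form and $d\sigma$ pull back to
zero.

{\it Step 1: The boundary submanifold.}
After a translation, a generic point of $\Lambda$ lies in the slice $s=0$. This
slice of $\Lambda$ has dimension $m-2$, and the rays issuing from it form an
admissible family by analytic continuation. For fixed $s$ the contact form is
$\mu(dx\,x^{-1})$. Letting $s\to\infty$ and using \eqref{eq:injective}, we see
that near a generic point the end data form a Legendre submanifold of
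$\pn T^*N$. So they fill an open subset of $\pn N^*W$, for a connected
submanifold $W$ of $N$ of dimension $d$.

Let $C(x)\subset\n^*$ be the conormal space of $W$ at $x$. By Lemma
\ref{lemm:basin} it lies in $E\oplus\n_{>\beta}^*$. The conormals whose
component in $E$ has degree $h$ form a connected dense open subset of
$\pn N^*W$. Each compact part of this subset lies in $N\times\PP(s_0)$ for
large $s_0$. By Lemma \ref{lemm:rays} and the identity theorem, the rays
attached to {\it any} open subset of $\pn N^*W$ contained in some
$N\times\PP(s_0)$ form an admissible family. By equivariance, the same holds
for all translates of $W$.

{\it Step 2: The tangent subgroup.}
Translate a generic point of $W$ to $e$, and put $W_j=e^{jD}W$ for
$j=1,2,\dots$. The conormal space of $W_j$ at $x$ is $C(e^{-jD}x)e^{-jD}$. The
Pl\"ucker vector of $C(x)e^{-sD}$ is a finite sum
$$\sum e^{\lambda s}s^ac_{\lambda,a}(x),$$
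in which distinct exponents $\lambda$ have distinct real parts. Among the
coefficients which are not identically zero there is a dominant one, and by
genericity it does not vanish at $e$. Hence $C(x)e^{-sD}$ converges uniformly
near $e$ as $s\to\infty$. Its limit $C_0$ at $x=e$ is $D$-invariant.

The conormal spaces of $W_j$ thus tend to $C_0$, uniformly on bounded sets. So
near $e$ the $W_j$ converge to an integral manifold of the left-invariant
distribution $\w=C_0^\perp$. It follows that $\w$ is a subalgebra, and that the
limit is open in $W_0=\exp\w$.

{\it Step 3: A uniform starting time.}
Let $L(x)$ be the projection of $C(x)$ to $E$. By genericity, near $e$ it has a
holomorphic basis of monic polynomials of fixed degrees $d_1<\dots<d_l$. Under
$e^{-sD}$ the higher weights decay exponentially faster than the weight
$\beta$. The projection of $C_0$ to $E$ is therefore the limit of
$L(e)e^{-sD}$, which is the space of polynomials of degree less than $l$. Let
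$K\subset C_0$ be a compact set of covectors whose polynomials have degree
$l-1$. We claim that there is an $s_0$ with the following property. If $\mu_j$
is conormal to $W_j$ at a point of a fixed bounded set and $\mu_j\to\mu\in K$,
then $[\mu_j]\in\PP(s_0)$ for large $j$.

Let $q_j$ and $q$ be the polynomials of $\mu_j$ and $\mu$, and put
$$R_j(r)=j^{1-l}q_j(j(r-1)).$$
The $R_j$ lie in $l$-dimensional spaces converging to the span of
$r^{d_1},\dots,r^{d_l}$. By Descartes' rule of signs, an element of this span
is determined by its $(l-1)$-jet at $r=1$. The derivatives of $R_j$ at $1$ of
order less than $l-1$ tend to zero, and the one of order $l-1$ tends to
$q^{(l-1)}\neq0$. So $R_j$ converges to a non-zero element $R$ of the span with
an $(l-1)$-fold zero at $1$. This is a multiple of a real polynomial. Descartes'
rule shows that it has degree $d_l$ and no other positive zero.

Consequently $l-1$ zeros of $q_j$ converge to those of $q$, while the distance
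from the remaining zeros to $[0,\infty)$ tends to infinity. If $s_0$ is large
in terms of $K$, then for large $j$ all zeros of $q_j$ are far from
$[s_0,\infty)$. On this half-line $q_j'/q_j$ is then as small as we please, and
$|q_j(s_0)|$ is bounded below. So the component of $\mu_je^{-sD}$ in $E$
dominates those of higher weight, and the claim follows from \eqref{eq:zeros}.

{\it Step 4: The limit.}
Let $O$ be a small open subset of $\pn N^*W_0$, close to the fibre over $e$, on
whose closure the polynomials have degree $l-1$. By Step 2 there are open
holomorphic embeddings $O\to\pn N^*W_j$ converging to the identity. By Step 3
their images eventually lie in $N\times\PP(s_0)$, and by Step 1 the
corresponding families of rays are admissible. By Lemma \ref{lemm:rays} and
Montel's theorem they converge to the family with end data in $O$, which is
therefore admissible. This family is injective and has $m-1$ parameters,
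counting $s$. Near a generic point it is thus an admissible submanifold. Since
$\pn N^*W_0$ is invariant under $\cn A+\w$, so is this submanifold, by the
uniqueness of rays.
\end{proof}

\section{From Local to Left-Invariant Solutions}

Assume that admissible submanifolds exist. Let $k$ be the largest dimension of
a subspace of $\n$ under which one of them is invariant. Proposition
\ref{prop:blow-up} shows that, for every Gauss variety,
\begin{equation}\label{eq:rank}
\text{the end point map has rank at most $k$ on each admissible}\
\Lambda\subset G\times\U.
\end{equation}
We write the points of $G$ as $z=\exp(tA)y$ with $y\in N$, and use $(t,\log y)$
as algebraic coordinates. The form
$z^{-1}dz=\Ad_{y^{-1}}A\,dt+y^{-1}dy$ is then polynomial, so admissibility is
a system of algebraic differential equations.

\begin{lemma}\label{lemm:algebraic}
There exist a $D$-invariant subalgebra $\w\subset\n$ of dimension $k$ and an
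irreducible algebraic subvariety $Y$ of $N$, invariant under left
multiplication by $W_0=\exp\w$, such that the conormal bundle of the regular
part of $Z=\exp(\cn A)Y$ is admissible.
\end{lemma}

\begin{proof}
Take an admissible submanifold invariant under the image of an injective linear
map $F_0:\cn^k\to\n$. On it, the function $F=\Ad_{z^{-1}}F_0$ satisfies the
algebraic equations
$$dF=-\ad(z^{-1}dz)F,\qquad\gamma\circ F=0.$$
The Zariski closure of the graph of $F$ dominates the projectivized Gauss
variety. So it has generic points over $\U$, and at these $F$ is injective.
Theorem \ref{theo:Mal} now gives an admissible submanifold of $G\times\U$ on
which $\Ad_zF$ is constant. This submanifold is again invariant under a
$k$-dimensional subspace of $\n$. As $N$ acts freely on the end points, its end
point map has rank $k$. By Proposition \ref{prop:blow-up} there is an
admissible $\Lambda$ invariant under $\cn A+\w$, where $\w$ is a $D$-invariant
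subalgebra of dimension $k$.

Now let $\Sigma$ and $\U$ be those of this $\Lambda$. Let $\overline\Lambda$ be
its Zariski closure in $\X$, and let $V$ be the non-empty open subset
$\overline\Lambda\cap(G\times\U)$. Since $\w$ is $D$-invariant, the invariance
of $\Lambda$ is expressed by the algebraic condition
$\gamma(\Ad_{y^{-1}}(\cn A+\w))=0$. By Theorem \ref{theo:Mal}, a generic point
of $V$ lies on an admissible submanifold of $V$ which is invariant under
$\cn A+\w$. Let $x$ be its end point. By equivariance and \eqref{eq:rank}, the
vector field of $A$ on $N$ is tangent to the orbit $W_0x$ at $x$. But the flow
$e^{-sD}$ contracts $W_0\backslash N$ to the identity coset, so $x\in W_0$. The
momentum vanishes on $\w$, and hence the end datum lies in $\pn N^*W_0$. This
manifold has dimension $m-2$, so \eqref{eq:injective} gives
$\dim\overline\Lambda=m-1$.

Therefore the regular part of $\overline\Lambda$ is admissible, and
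$\overline\Lambda$ is the conormal variety of its projection $Z$ to $G$. The
variety $Z$ is invariant under $\exp(\cn A)$ and $W_0$, so it has the stated
form.
\end{proof}

\begin{lemma}\label{lemm:coset}
The variety $Y$ is a single orbit of $W_0$.
\end{lemma}

\begin{proof}
We must show that $d=\dim Y$ is at most $k$, and we may assume $d>0$. For
regular $y\in Y$ let $\Gamma(y)\subset\g$ be the tangent space of $Z$ at
$\exp(tA)y$, which is independent of $t$. Put $Y_j=e^{-jD}Y$ and
$\Gamma_j=\Gamma\circ e^{jD}$. As $e^{jD}$ is linear in our coordinates, these
varieties and rational maps have bounded degree. Moreover the $Y_j$ contain
points tending to $e$.

By Bishop's compactness theorem for analytic sets of locally bounded volume,
see \cite{Chi}, a subsequence of the $Y_j$ converges to a non-empty analytic
set of pure dimension $d$. Near a regular point of the limit, a linear
projection $\pi$ exhibits the $Y_j$ as branched coverings of a ball in $\cn^d$.
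The coordinates of $Y_j$ and the Pl\"ucker ratios of $\Gamma_j$ satisfy
irreducible polynomial equations of bounded degree over $\cn^d$. Normalize
these polynomials, their discriminants and their leading coefficients
separately to have norm one. Pass to a subsequence along which they converge,
and shrink the ball to avoid the zeros of the limiting discriminants and
leading coefficients. The branches are then holomorphic, and on a smaller ball
they omit a fixed disc. By Montel's theorem we may thus choose sheets of the
$Y_j$ which are graphs over a fixed ball and converge uniformly, and along
which $\Gamma_j$ converges to a map $\Gamma_\infty$ on the ball.

Let $x_j\to x_0$ be the points of these sheets over the centre, and put
$z_j=x_j\exp(-jA)$. The point $z_jx\exp(-sA)$ lies in $Z$ if and only if
$$e^{sD}\big(x_j\cdot e^{-jD}x\big)\in Y_j,$$
and the tangent space there is the value of $\Gamma_j$ at this element. The
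chosen sheets thus define pieces of $z_j^{-1}Z$ which pass through $e$ and are
closed in a fixed neighbourhood of $e$. Their tangent spaces converge uniformly
to
$$T(s)=\Gamma_\infty(\pi(e^{sD}x_0)).$$
So near $e$ these pieces converge to an integral manifold $Z_\infty$ of the
$N$-invariant distribution $T(s)$, and $\pn N^*Z_\infty$ is admissible.

Since $dt$ is not isotropic, $T(0)$ is not contained in $\n$. Hence
$Z_\infty\cap N$ is an integral manifold of the left-invariant distribution
$T(0)\cap\n$, which is therefore a subalgebra of dimension $d$. By the
uniqueness of integral manifolds, $Z_\infty$ is invariant under this
subalgebra. The definition of $k$ now gives $d\le k$.
\end{proof}

\begin{theorem}\label{theo:main}
Let $G$ be a Heintze group of dimension at least three with a left-invariant
metric. If a connected open subset of $G$ admits a non-constant harmonic
morphism to a surface, then $G$ has an isotropic eigencharacter or a Hermitian
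pair. If $G$ has no Hermitian pair, then the following conditions are
equivalent.
\begin{enumerate}
\item[i.] There is a non-constant local harmonic morphism to a surface.
\item[ii.] There is a submersive harmonic morphism $G\to\cn$ whose fibres form
a left-invariant foliation.
\item[iii.] There is an isotropic eigencharacter.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a local solution exists and that no eigencharacter is isotropic.
By Lemmas \ref{lemm:level}, \ref{lemm:algebraic} and \ref{lemm:coset} we obtain
a coset $Z=\exp(\cn A)W_0y$ with admissible conormal bundle. Then $y^{-1}Z$ is
a proper subgroup with the same property. In particular, the annihilator of its
Lie algebra $\h$ is isotropic.

If $\h$ were a hyperplane, this subgroup would be a level set of the function
$\phi$ in Proposition \ref{prop:invariant}. There $\tau(\phi)$ vanishes
nowhere, contradicting Lemma \ref{lemm:level}. So $\h$ has codimension at least
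two. It lies in a subalgebra of codimension two, whose annihilator is a
Hermitian pair.

This proves the first statement, and with it that (i) implies (iii).
Proposition \ref{prop:invariant} with $\theta=\xi$ shows that (iii) implies
(ii), and clearly (ii) implies (i).
\end{proof}

\section{Generic Metrics}

From now on $A$ is real again. If $\ad_A$ has an eigenspace of dimension at
least two in $\n/[\n,\n]$, then every left-invariant metric has an isotropic
eigencharacter and hence a global solution. In the opposite direction we have
the following result.

\begin{theorem}\label{theo:generic}
Let $G$ be a Heintze group of dimension at least three. Suppose that the
eigenvalues $\alpha_1,\dots,\alpha_q$ of $\ad_A$ on $\n/[\n,\n]$ are simple,
and that $\alpha_i-\alpha_j\notin\zn\alpha_l$ whenever $i,j,l$ are distinct.
Then the left-invariant metrics admitting a non-constant local harmonic
morphism to a surface lie in a proper algebraic subset.
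\end{theorem}

\begin{proof}
The lines of eigencharacters and the subalgebras of codimension two form
projective varieties. So the existence of an isotropic eigencharacter or a
Hermitian pair is a Zariski closed condition on the dual metric. By Theorem
\ref{theo:main} it suffices to find one metric with neither.

Choose generators $e_i\in\n_{\alpha_i}$ of $\n$, and let $\xi$ be the
eigencharacter of weight $\alpha_l$. The algebra $\n_\xi$ is generated by the
elements $(\ad e_l)^ae_i$ with $i\ne l$ and $a\ge0$. Their weights are
distinct, so $\ad_A$ has simple spectrum on the characters of $\n_\xi$. Choose
the metric on the real form of $\n$ so that none of the finitely many
eigenlines of $\ad_A$ among the characters of $\n$, or of the algebras
$\n_\xi$, is isotropic. Declare $\lambda A$ to be a unit normal. As
$\lambda\to\infty$, the eigenlines of $\ad(\lambda A+i\xi^\sharp)$ on the
characters of $\n_\xi$ converge to those of $\ad_A$. By Lemma \ref{lemm:pair}
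there is no Hermitian pair when $\lambda$ is large.
\end{proof}

The second hypothesis is empty when $\n$ has two generators, whatever its step
of nilpotency.

\section{The Filiform Einstein Manifolds}

We finish by applying Theorem \ref{theo:main} to the Einstein extensions of the
standard filiform algebras, for which we refer to Lauret \cite{Lau}. For
$n\ge2$ let $\n$ have the real orthonormal basis $e,v_0,\dots,v_n$, with
non-zero brackets
$$[e,v_{j-1}]=c_jv_j,\qquad c_j=\sqrt{j(n+1-j)}\qquad(1\le j\le n).$$
Put $b=n(n+1)(n+2)/12$ and $a=b+1-n/2$. The Ricci operator of the nilpotent
group is diagonal, with eigenvalue $-b$ on $e$ and $j-n/2$ on $v_j$. Thus
$S=\Ric+(b+1)I$ is given by
$$Se=e,\qquad Sv_j=(a+j)v_j,$$
and is a derivation. Its trace
$$T=n+2+\frac{n(n+1)^2(n+2)}{12}$$
is an integer greater than $1$, and $\trace S^2=(b+1)T$. Adjoin a unit normal
$A$ with $\ad_A=S/\sqrt T$. The resulting Heintze group $G_n$ has dimension
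$n+3$. Its Ricci operator is $\Ric-S$ on $\n$ and $-\trace S^2/T$ on $A$, so
$G_n$ is Einstein with constant $-(b+1)$.

\begin{theorem}\label{theo:Einstein}
For every $m\ge 5$ there is an $m$-dimensional homogeneous Einstein manifold on
which every local harmonic morphism to a surface is constant.
\end{theorem}

\begin{proof}
We take $G_n$ with $n=m-3$. Since $a>1$, the eigencharacters are the multiples
of $e^*$ and $v_0^*$, and these are not isotropic. It remains to exclude
Hermitian pairs. By Lemma \ref{lemm:pair} we have to examine the operator
$S+c\ad_{\xi^\sharp}$, where $c^2=-T$, on the characters of $\n_\xi$.

Let $\xi=e^*$. Then $\n_\xi$ is Abelian and spanned by the $v_j$. From
$[S,\ad_e]=\ad_e$ we see that the eigenvectors are the multiples of
$\zeta_j=v_j^*\circ\exp(c\ad_e)$. We have
$$\ip{\zeta_j}{\zeta_j}=\sum_{l=0}^j\binom jl\binom{n-j+l}l(-T)^l.$$
This integer is congruent to $1$ modulo $T$, and hence is not zero.

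Let $\xi=v_0^*$. The characters of $\n_\xi$ are spanned by $e^*$ and $v_1^*$.
The eigenvectors are the multiples of $e^*$ and of $v_1^*-(cc_1/a)e^*$. The
second one is isotropic only if $a^2=nT$. Now
$$144(a^2-nT)=n^4(n^2-6n-47)-60n^3-80n^2-384n+144.$$
For $2\le n\le10$ the quadratic factor is negative, and so is the whole
expression. For $n\ge11$ the first term is at least $88n^3$, and the expression
is positive. So there is no Hermitian pair, and Theorem \ref{theo:main}
applies.
\end{proof}

\end{document}
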